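\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}
\newcommand{\sT}{\mathscr T}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bk}{\mathbf k}
\newcommand{\Mbar}{\overline{\mathscr M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ev}{\operatorname{ev}}
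\newcommand{\gl}{\operatorname{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Normal crossings pairs via projective bundles]
{Gromov--Witten theory of simple normal crossings pairs via projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the projective-log correspondence of Wang--You for every simple normal crossings pair in genus zero. Any chosen contact condition can be traded for an interior marking on a $\PP^1$-bundle. The base of the bundle is a blowup of the pair along boundary strata. This blowup depends on the numerical data and cannot be omitted. For smooth pairs we also prove the correspondence in every genus, with explicit correction terms. Both results are identities of cycles, and neither needs a nefness assumption.
\end{abstract}
\maketitle
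\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety and $D\subset X$ a smooth nef divisor. The local-log principle identifies the genus zero invariants of $(X,D)$ having one relative marking with the local invariants of $\OO_X(-D)$. For the plane cubic it was conjectured by Takahashi \cite{Tak} and proved by Gathmann \cite{Gat}. The general case is due to van Garrel, Graber and Ruddat \cite{vGGR}.

Wang and You allowed several relative markings by replacing the line bundle with $P=\PP_X(\OO_X(-D)\oplus\OO_X)$. This bundle has a zero section $X_0$, a section at infinity $X_\infty$, and a section $X_\sigma$ given by the equation $\sigma$ of $D$. The last two miss $X_0$ and cross along $D$. Numerically, their identity is
\begin{equation}\label{eq:WY}
\begin{split}
&\langle[\phi_0|_D]_{k_0},[\phi_1]_{k_1},\ldots,[\phi_n]_{k_n}\rangle^{(X,D)}_{0}\\
&\quad=(-1)^{k_0}\langle[\phi_0\cup X_0]_{(0,0)},[\phi_1]_{(k_1,k_1)},\ldots,[\phi_n]_{(k_n,k_n)}\rangle^{(P,X_\infty+X_\sigma)}_{0}.
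\end{split}
\end{equation}
It was proved in \cite{WY1} for nef $D$, with orbifold invariants on the right. The \emph{projective-log correspondence} \cite[Theorem 1.1]{WY2} establishes it for every smooth $D$, with logarithmic invariants on the right, as an identity of cycles.

Two extensions are posed as questions in \cite{WY1} and remain open in \cite{WY2}. The first is to the logarithmic theory of simple normal crossings (snc) pairs. The orbifold theory of an snc pair with nef components does satisfy such a correspondence \cite{BNTY,WY1}. For the logarithmic theory, Nabijou and Ranganathan \cite{NR} showed that the direct generalization is false, and gave an algorithm for the error in the case of maximal contacts with hyperplane sections. Numerical versions hold for various surfaces \cite{BBvG,vGNS}. Battistella, Nabijou and Ranganathan \cite{BNR} identify the logarithmic and orbifold theories after suitable blowups, but such blowups generally destroy nefness. The second extension is to positive genus. Here Bousseau, Fan, Guo and Wu \cite{BFGW} treated a smooth nef divisor with one relative marking.

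We answer both questions. For snc pairs, the genus zero identity holds with no correction once the divisor carrying $p_0$ has been separated from the original boundary by enough blowups. For smooth pairs, we compute the correction in every genus.

\subsection{The setup and the main theorem}
We work over $\mathbb C$, and Chow groups have rational coefficients. Logarithmic maps are those of \cite{Chen,AC,GS}.

Let $X$ be smooth and projective, with snc boundary $\partial X=D_1+\cdots+D_r$. The $D_j$ are smooth and may be disconnected. Fix a genus $g$, a class $\beta$, and markings $p_0,\ldots,p_n$ with contact vectors
\[
\bk_0,\ldots,\bk_n\in\mathbb N^r,\qquad \sum_i\bk_i=(D_j\cdot\beta)_{j=1}^r.
\]
A zero vector gives an interior marking. We assume
\[
\bk_0=k_0\rho,\qquad k_0>0,\quad \rho\text{ primitive}.
\]
Let $\sM_X$ be the stack of stable logarithmic maps with these data.

Let $\Sigma$ be a smooth projective subdivision of $\RR^r_{\geq0}$ having $\rho$ among its ray generators. It defines a modification $X_\Sigma\to X$, with a boundary divisor $D_\tau$ for each ray generator $\tau$. Put $D=D_\rho$. The \emph{star} $S$ of $\rho$ is the union of the closed cones of $\Sigma$ containing $\rho$. Write $\bk_i=\sum_\tau k_{i,\tau}\tau$ in a cone of $\Sigma$ containing $\bk_i$.

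Consider the snc pair
\[
P=\PP_{X_\Sigma}\bigl(\OO(-D)\oplus\OO\bigr),\qquad
\partial P=X_\infty+X_\sigma+\sum_{\tau\neq\rho}D_\tau,
\]
where we keep the name $D_\tau$ for a pullback. Let $\sM_P$ be the stack of genus $g$ stable logarithmic maps to $P$ whose class projects to $\beta$, with the following contacts. The marking $p_0$ is interior. For $i\geq1$, the marking $p_i$ has order $k_{i,\rho}$ along both $X_\infty$ and $X_\sigma$, and order $k_{i,\tau}$ along $D_\tau$ for $\tau\ne\rho$.

Let $\sC\subset\Mbar_{g,n+1}(X,\beta)$ be the locus where $p_i$ maps to $D_j$ whenever $i\geq1$ and $(\bk_i)_j>0$. We write $\pi$ for every morphism obtained by projecting to $X$ and stabilizing.

\begin{theorem}[Projective-log correspondence for snc pairs]\label{thm:main}
Let $g=0$. There is an open convex cone $\Omega\subset\RR^r$ containing $\rho$, depending only on $(X,\partial X)$, $\beta$ and the $\bk_i$, such that
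\begin{equation}\label{eq:main}
\pi_*[\sM_X]^\vir=(-1)^{k_0}\pi_*\bigl(\ev_0^*[X_0]\cap[\sM_P]^\vir\bigr)
\quad\text{in }A_*(\sC)
\end{equation}
for every $\Sigma$ with $S\subset\Omega\cup\{0\}$.
\end{theorem}

Such subdivisions always exist. Start from any $\Sigma$. Blowing up $D\cap D_\tau$ replaces the neighbor $\tau$ of $\rho$ by $\tau+\rho$, and after finitely many such steps all neighbors lie in $\Omega$. For $r=1$ the condition is automatic, and we recover \cite[Theorem 1.1]{WY2} by a different proof. For $r=2$ it cannot be dropped; see Section~\ref{sec:end}.

We prove a finer identity, which also permits insertions at $p_0$ that do not come from $X$. Put
\[
V=\Bl_{D\times\{0\}}(X_\Sigma\times\PP^1),\qquad \partial V=E+\sum_{\tau\neq\rho}D_\tau,
\]
where $E$ is the strict transform of $D\times\PP^1$. Let $F$ be the exceptional divisor. Define $\sM_V$ as we defined $\sM_P$, with $E$ in place of $X_\infty$ and $X_\sigma$, and with degree zero over $\PP^1$. Let $\sM_F=\ev_0^{-1}(F)\subset\sM_V$, and let $[\sM_F]^\vir$ be the refined intersection of $[\sM_V]^\vir$ with $F$. Let $\sC_0\subset\sC$ be defined by imposing the incidence conditions at $p_0$ as well. In $A_*(\sC_0)$ set
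\[
R_g=\pi_*[\sM_X]^\vir,\qquad L_g=(-1)^{k_0-1}\pi_*[\sM_F]^\vir .
\]
By Lemma~\ref{lem:PV}, the image of $L_g$ in $A_*(\sC)$ is the right side of \eqref{eq:main}. Under the hypothesis of Theorem~\ref{thm:main} we show that
\begin{equation}\label{eq:refined}
R_0=L_0\quad\text{in }A_*(\sC_0).
\end{equation}
Since $V$ is again an snc pair, this identity can be iterated.

\begin{corollary}\label{cor:all}
Let $g=0$. Suppose that $\bk_i\ne0$ exactly for $0\leq i<\nu$, and let $k_i$ be the divisibility of $\bk_i$. There are a projective snc pair $X'$ of dimension $\dim X+\nu$, a morphism $X'\to X$, and effective divisors $F_i\subset X'$ such that
\[
R_0=(-1)^{\sum_{i<\nu}(k_i-1)}\,\pi_*\Bigl(\prod_{i<\nu}\ev_i^*F_i\cdot[\sM_{X'}]^\vir\Bigr)\quad\text{in }A_*(\sC_0).
\]
Here $\sM_{X'}$ is a stack of stable logarithmic maps all of whose markings are interior. If $r=1$ and $D$ is nef, it is a stack of ordinary stable maps to $X'$.
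\end{corollary}

In the last case, \cite[Theorem 1.8]{WY1} uses a toric bundle of rank $2^\nu-1$ and requires ambient insertions. The corollary uses relative dimension $\nu$ and allows all insertions from $D$.

\subsection{The formula in higher genus}\label{subsec:higher}
Now let $r=1$, so that $X_\Sigma=X$ and the contact vectors are integers $k_i\geq0$. Put $N=N_{D/X}$.

A \emph{type} $\theta=(h,\delta,J,a)$ consists of a genus $h$, a curve class $\delta$ on $D$, and a finite set $J$ of legs with integer weights $a_x$. Its \emph{defect} is $|\theta|=N\cdot\delta+\sum_xa_x$. It is \emph{stable} if $\delta\neq0$ or $2h-2+|J|>0$. In that case put $\Mbar_\theta=\Mbar_{h,J}(D,\delta)$, with universal curve $\varpi$ and universal map $f$. If moreover $|\theta|=0$, let $\DR_\theta\in A_*(\Mbar_\theta)$ be the double ramification cycle for the condition $f^*N\simeq\OO(-\sum a_xx)$. It is the pushforward of the virtual class of rubber maps, and is computed in \cite{JPPZ}.

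Let $u$ be a formal variable and put $U_x=u+\ev_x^*c_1(N)$. For a stable type having $p_0$ as a leg of weight zero, set
\begin{equation}\label{eq:Phi}
\Phi_\theta=u^{2h-2}\,U_{p_0}\,
\exp\Bigl(\sum_{j\geq1}\frac{(-1)^{j-1}\eta_j}{j\,u^j}\Bigr)
\prod_{x\in J}\frac{U_x}{U_x-a_x\psi_x}\cap[\Mbar_\theta]^\vir,
\end{equation}
where $\eta_j=\varpi_*\bigl(c_1(\omega_\varpi)\,c_1(f^*N)^j\bigr)$. All such expressions are expanded in $u^{-1}$.

A \emph{star graph} has a center and some outer vertices, possibly none, each joined to the center by one edge. We index an outer vertex by its edge $e$ and write $g_e$ for its genus. The operation $\gl_\Gamma$ is the Gysin pullback along the diagonal of $D$ at each edge of $\Gamma$, followed by pushforward under gluing. Define
\begin{equation}\label{eq:Xi}
\Xi_\theta=[u^0]\sum_\Gamma\frac1{|\Aut\Gamma|}\gl_\Gamma\Bigl(\Phi_{\theta_0}\boxtimes
\mathop{\boxtimes}_e\frac{-a_e\,\lambda_{g_e}}{U_{e'}+a_e\psi_{e'}}\cap\DR_{\theta_e}\Bigr).
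\end{equation}
The sum is over star graphs of total type $\theta$ with stable vertices and with $p_0$ on the center $\theta_0$. An edge $e$ has weight $a_e\neq0$ at the center and weight $-a_e$ at its other end $e'$. Every outer vertex $\theta_e$ has defect zero.

\begin{theorem}[Projective-log correspondence in all genera]\label{thm:genus}
For every smooth divisor $D\subset X$ and every $g\geq0$,
\begin{equation}\label{eq:genus}
(-1)^gL_g=\lambda_g\cap R_g+\sum_\Gamma\frac{\prod_ea_e}{|\Aut\Gamma|}
\gl_\Gamma\Bigl(\Xi_\theta\boxtimes\mathop{\boxtimes}_e\lambda_{g_e}\cap R_e\Bigr)
\end{equation}
in $A_*(\sC_0)$. The sum is over star graphs of genus $g$ and class $\beta$, with legs $p_0,\ldots,p_n$, of the following form.
\begin{enumerate}
\item The center is a type $\theta$ of positive genus. It carries $p_0$ with weight zero and each edge with a weight $a_e>0$. Any other marking $p_i$ on it has weight $-k_i$.
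\item An outer vertex is a stack of stable logarithmic maps to $(X,D)$, with order $a_e$ at its edge and order $k_i$ at each of its markings $p_i$. Its pushed forward virtual class is $R_e$.
\end{enumerate}
\end{theorem}

The outer vertices have genus less than $g$. Hence \eqref{eq:genus} determines every $\lambda_g\cap R_g$ recursively from the classes $L$ and the Gromov--Witten classes of $D$. For a center of genus one, \eqref{eq:Xi} reads
\begin{equation}\label{eq:Xi1}
\Xi_\theta=\Bigl(\ev_0^*c_1(N)+\eta_1+\sum_xa_x\psi_x\Bigr)\cap[\Mbar_\theta]^\vir-\sum_ea_e\Delta_e,
\end{equation}
where $\Delta_e$ runs over the virtual boundary divisors with a rational tail not containing $p_0$.

\subsection{The steps of the proof}
The proof of Theorem~\ref{thm:main} uses no degeneration formula. Its starting point is that a line bundle on a rational nodal curve has a unique connection with a logarithmic pole at $p_0$.

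\begin{enumerate}
\item Section~\ref{sec:blowup} passes from $P$ to $V$ and reduces to a target with unobstructed logarithmic maps. Both devices are adapted from \cite{WY2}.
\item Section~\ref{sec:cosection} turns the connection on $\OO(F)$ into a cosection of the obstruction sheaf. By Kiem--Li \cite{KL}, the virtual class localizes to the maps along which the equations of $F$ and $X_0$ are flat. The use of Serre duality to build a cosection follows Chang--Li \cite{CL}.
\item Section~\ref{sec:lifting} shows that, if the star is small, these maps project to logarithmic maps to $X$. Choosing a subdivision from the numerical data so as to solve a tropical lifting problem is an idea of \cite{BNR}. Our condition on the subdivision is different, and we do not use their theorem.
\item It follows that $L_0$ is a combination of the components of $R_0$. Section~\ref{sec:multiplicity} shows that every coefficient is $1$.
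\item Section~\ref{sec:genus} proves Theorem~\ref{thm:genus}. As in \cite{BFGW}, we degenerate and then localize. When $D$ is a point, the sum in \eqref{eq:Xi} is, up to signs, the one in the master relation of \cite{BLS,BSS}.
\end{enumerate}
Section~\ref{sec:end} proves Corollary~\ref{cor:all} and gives two examples.

\section{From the projective bundle to a blowup}\label{sec:blowup}

We also write $X_0\subset V$ for the strict transform of $X_\Sigma\times\{0\}$. The pullback of $D_j$ to $V$ is $\rho_j(F+E)+\sum_{\tau\ne\rho}\tau_jD_\tau$. Comparing degrees shows that every map in $\sM_V$ has degree $k_0$ on $F$. Its image therefore lies in the fiber $X_0\cup F$ over $0\in\PP^1$. Its degree on an ample class is also fixed, so $\sM_V$ is proper.

\begin{lemma}\label{lem:PV}
In every genus, the image of $L_g$ in $A_*(\sC)$ equals the right side of \eqref{eq:main}.
\end{lemma}
\begin{proof}
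We follow \cite[Section 2]{WY2}. In fiber coordinates $[x:y]$ on $P$, the sections $X_\infty,X_\sigma,X_0$ are $x=0$, $x=\sigma y$ and $y=0$. The blowup of the stratum $X_\infty\cap X_\sigma$ is the graph $\{wx=\sigma y\}$ of the function $w=\sigma y/x$. This graph is $V$, and the strict transforms of $X_\infty$ and $X_\sigma$ are the fibers $w=\infty$ and $w=1$.

Virtual classes push forward under logarithmic modifications \cite[Theorem 1.1.1]{AW}. The lifted contact orders along the two fibers are zero. So the lifted maps have degree zero over $\PP^1$, lie over $w=0$, and miss both fibers. They form the stack $\sM_V$. Finally, $[X_0]=-[F]$ near $w=0$.
\end{proof}

From now on we may replace $\PP^1$ by $\AA^1$ in the definition of $V$. Let $z_j$ and $y_\tau$ be the equations of $D_j$ and $D_\tau$. Put $\cL=\OO_V(F)$, and let $s\in H^0(\cL)$, $q\in H^0(\cL^{-1})$ and $y'$ be the equations of $F$, $X_0$ and $E$. Then
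\begin{equation}\label{eq:coordinates}
w=sq,\qquad y_\rho=sy',\qquad z_j=s^{\rho_j}z_j',\quad\text{where }
z_j'=(y')^{\rho_j}\prod_{\tau\neq\rho}y_\tau^{\tau_j}.
\end{equation}
Let $\cA^r=[\AA^r/\mathbb G_m^r]$, and let $\cA_\Sigma\to\cA^r$ be the modification given by $\Sigma$. The sections $y'$ and $y_\tau$, $\tau\neq\rho$, define a smooth strict morphism $V\to\cA_\Sigma$. Its composition with $\cA_\Sigma\to\cA^r$ is given by the $z_j'$, whereas the projection $V\to X\to\cA^r$ is given by the $z_j$.

In the rest of this section and in Sections~\ref{sec:cosection}--\ref{sec:multiplicity}, the genus is zero.

Choose a very ample line bundle $A$ on $X$ such that every $A(D_j)$ is very ample. These bundles embed $X$ in a product $\mathbf P$ of $r+1$ projective spaces. The bundle $M_j=\OO_j(1)\otimes\OO_0(-1)$ on $\mathbf P$ restricts to $\OO(D_j)$. The sections $z_j$ thus give a strict embedding
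\[
X\hookrightarrow T=\operatorname{Tot}_{\mathbf P}(M_1\oplus\cdots\oplus M_r),
\]
where the boundary of $T$ is the union of the coordinate hyperplane bundles. The logarithmic tangent bundle of $T$ is the pullback of the relative tangent bundle of $\mathbf P\to B\mathbb G_m^r$. It is globally generated, because a product of general linear groups acts transitively on the associated $\mathbb G_m^r$-torsor. All our constructions make sense for the quasi-projective pair $T$, and the morphisms $\pi$ remain proper.

\begin{lemma}\label{lem:convex}
It suffices to prove \eqref{eq:refined} for $T$.
\end{lemma}
\begin{proof}
The normal bundle $N_{X/T}$ is the quotient of $T_T^{\log}|_X$ by $T_X^{\log}$, so it is globally generated. Its sections along genus zero curves form a vector bundle, which is unchanged by stabilization. This bundle defines a virtual pullback $\iota^!$ for $\iota:\Mbar_{0,n+1}(X,\beta)\to\Mbar_{0,n+1}(T,\beta)$.

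Both $X$ and $T$ are smooth over $\cA^r$, so the blowup $V$ for $X$ is the base change of the one for $T$. Thus the stacks $\sM_X$ and $\sM_F$ are the base changes along $\iota$ of their analogues for $T$. The normal bundle sequences make the obstruction theories compatible. By functoriality of virtual pullbacks and their compatibility with proper pushforward \cite[Corollary 4.9 and Theorem 4.1]{Man}, $\iota^!$ takes the classes $R_0,L_0$ of $T$ to those of $X$.
\end{proof}

We therefore take $X=T$. The stack of prestable logarithmic maps to $\cA^r$, or to $\cA_\Sigma$, is logarithmically smooth \cite{AW}. By global generation, so is the stack of prestable logarithmic maps to $T$. In particular, the maps with smooth domain not mapping into the boundary are dense in it.

Let $\sG^\circ\subset\sC_0$ be the locus of these maps, and let $\sG$ be its closure. We record two consequences. First, $\sG$ has pure dimension equal to the virtual dimension, and
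\begin{equation}\label{eq:RG}
R_0=[\sG].
\end{equation}
Second, if a prestable map to $T$ underlies a logarithmic map with contact vectors $\bk_i$, then its stabilization lies in $\sG$.

\section{Localizing the virtual class by a connection}\label{sec:cosection}

Let $C$ be a genus zero prestable curve with markings $p_i$. Let $M$ be a line bundle on $C$, and let $\kappa_i$ be integers with sum $\deg M$. Since the dual graph is a tree, there are unique integers $\mu(v,x)$, one for each special point $x$ of each component $C_v$, such that
\[
\mu(v,p_i)=\kappa_i,\qquad \sum_x\mu(v,x)=\deg M|_{C_v},
\]
and the two values at each node are opposite. We call them the \emph{slopes}. A section of $M$ is \emph{flat} if on each $C_v$ it is either zero or has divisor $\sum_x\mu(v,x)x$.

Under a logarithmic map, the equation of a boundary divisor pulls back to a flat section, the $\kappa_i$ being the contact orders. For $\cL^{\pm1}$ we always take $\kappa=(\pm k_0,0,\ldots,0)$. We write $c(v,x)$ for the slopes of $\cL$.

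\begin{lemma}\label{lem:connection}
Let $\varpi:C\to B$ be a family of genus zero prestable curves, and let $\cL$ be a line bundle of degree $k_0$. There is a unique relative connection
\[
\nabla:\cL\longrightarrow\cL\otimes\omega_\varpi(p_0).
\]
It commutes with base change. On a fiber, a section of $\cL$ or of $\cL^{-1}$ is killed by $\nabla$ if and only if it is flat.
\end{lemma}
\begin{proof}
Local connections form a torsor under $\omega_\varpi(p_0)$, and $R\varpi_*\omega_\varpi(p_0)=0$. This gives existence, uniqueness and base change.

On a fiber, choose rational sections $\vartheta_v$ of $\cL|_{C_v}$ with divisor $\sum_xc(v,x)x$. The connection on $C_v$ that kills $\vartheta_v$ has residue $-c(v,x)$ at $x$. The residues are opposite at each node and vanish at $p_1,\ldots,p_n$. These connections therefore glue to $\nabla$, whose horizontal sections on $C_v$ are the constant multiples of $\vartheta_v$. The same holds for the dual connection and $\vartheta_v^{-1}$.
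\end{proof}

Let $\fB$ be the stack parametrizing
\begin{itemize}
\item a prestable logarithmic map $C\to\cA_\Sigma$ with contact vectors $0,\bk_1,\ldots,\bk_n$, which gives line bundles $M_j'$ with sections $z_j'$;
\item a line bundle $\cL$ of degree $k_0$ on $C$;
\item a map $f:C\to\mathbf P$ of degree $\beta$, with isomorphisms $f^*M_j\simeq M_j'\otimes\cL^{\rho_j}$.
\end{itemize}
The last two choices are unobstructed, so $\fB$ is logarithmically smooth.

By \eqref{eq:coordinates}, $\sM_V$ is an open substack of the stack over $\fB$ of pairs $s\in H^0(\cL)$, $q\in H^0(\cL^{-1})$. The open conditions are stability, that $y'$ and $q$ have no common zero, and that $sy'$ and the remaining $y_\tau$ again define a map to $\cA_\Sigma$. Since $\fB$ is smooth over the stack of maps to $\cA_\Sigma$, the virtual class can be computed relative to $\fB$. Imposing $s(p_0)=0$, we see that $[\sM_F]^\vir$ is the virtual pullback of $[\fB]$ for the tangent-obstruction complex
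\[
R\varpi_*\cL(-p_0)\oplus R\varpi_*\cL^{-1}.
\]
This complex has rank $1$, and the choice of $\cL$ has dimension $-1$. Thus $\sM_F$ and $\sM_T$ have the same virtual dimension.

Let $\sZ\subset\sM_F$ be the closed locus where both $s$ and $q$ are flat.

\begin{proposition}\label{prop:cosection}
The class $[\sM_F]^\vir$ is the pushforward of a cosection localized class $[\sM_F]^\vir_{\mathrm{loc}}\in A_*(\sZ)$.
\end{proposition}
\begin{proof}
Replace $\fB$ by a finite type open substack containing the image of $\sM_F$. Choose a projective resolution of it which is an isomorphism over the smooth locus. Virtual pullback commutes with pushforward. So we may construct the class after base change to the resolution and then push it forward, and we assume that $\fB$ is smooth.

The connection restricts to a map $\cL(-p_0)\to\cL\otimes\omega_\varpi$ which is linear over the base. Define a cosection on $R^1\varpi_*\cL(-p_0)\oplus R^1\varpi_*\cL^{-1}$ by
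\begin{equation}\label{eq:cosection}
(\dot s,\dot q)\longmapsto\tr(\dot q\,\nabla s)-\tr(q\,\nabla\dot s),
\end{equation}
where $\tr:R^1\varpi_*\omega_\varpi\to\OO$ is the trace.

We check that it descends to the absolute obstruction sheaf. Locally on $\fB$, represent $R\varpi_*\nabla$ by a map of complexes of vector bundles
\[
(\nabla^0,\nabla^1):[J^0\xrightarrow{\,d\,}J^1]\longrightarrow[G^0\xrightarrow{\,d'\,}G^1].
\]
By Serre duality, the transpose $G^{1\vee}\to G^{0\vee}$ of $d'$ represents $R\varpi_*\cL^{-1}$. On the smooth total space of $J^0\oplus G^{1\vee}$, the stack $\sM_F$ is then locally the zero locus of the section $(ds,d'^\vee q)$ of $J^1\oplus G^{0\vee}$. The cosection extends to this total space as
\begin{equation}\label{eq:chart}
(\dot s,\dot q)\longmapsto\langle\dot q,\nabla^0s\rangle-\langle q,\nabla^1\dot s\rangle .
\end{equation}
It kills the defining section, because $d'\nabla^0=\nabla^1d$. Differentiating this identity along the zero locus shows that it kills the image of the tangent bundle, as required.

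By \cite[Theorem 1.1]{KL}, the virtual class localizes to the locus where the cosection vanishes. The first term of \eqref{eq:cosection} vanishes for all $\dot q$ exactly when $\nabla s=0$. Since $q\dot s\in H^1(\OO(-p_0))=0$, the Leibniz rule gives $\tr(q\nabla\dot s)=-\tr(\dot s\nabla q)$. So the second term vanishes for all $\dot s$ exactly when $\nabla q=0$. Lemma~\ref{lem:connection} identifies this locus with $\sZ$.
\end{proof}

\section{Lifting flat maps to logarithmic maps}\label{sec:lifting}

In this section we define $\Omega$ and prove that $\pi(\sZ)\subset\sG$.

\subsection{The choice of the subdivision}
Call a genus zero prestable map $C\to T$ of degree $\beta$ \emph{flat} if each $z_j$ is flat for the integers $(\bk_i)_j$. Collect the slopes into vectors $m(v,x)\in\mathbb Z^r$. Let $I_v$ be the set of $j$ with $z_j|_{C_v}=0$. Let $O_v=\RR_{>0}^{I_v}$ be the corresponding open face of $\RR_{\geq0}^r$, which is $\{0\}$ if $I_v$ is empty.

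Root the dual tree at the vertex $v_0$ carrying $p_0$. For $v\ne v_0$, let $v^+$ be its parent, let $x_v$ be the node joining them, and put $m_v=m(v,x_v)$. A \emph{realization} is a choice of points $h(v)\in O_v$ and lengths $\ell_v>0$ with
\[
h(v^+)=h(v)+\ell_vm_v .
\]
Starting at the leaves, define cones
\[
B_v=O_v\cap\bigcap_{v'\text{ child of }v}B_{v'}^+,\qquad B_v^+=B_v+\RR_{>0}\,m_v .
\]
Thus $B_v$ is the set of positions of $v$ in realizations of the subtree formed by $v$ and its descendants. The cone $B_v^+$ is the set of possible endpoints of the edge from this subtree towards $v^+$. A realization of the whole tree exists exactly when $B_{v_0}\neq\varnothing$.

\begin{lemma}\label{lem:finite}
Only finitely many cones $B_v^+$ arise from flat maps.
\end{lemma}
\begin{proof}
The degrees of the $M_j$ on subcurves are bounded, so only finitely many slopes occur. The number of components of the stabilization is also bounded. It remains to deal with unstable components.

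A contracted leaf $v$ without markings has $m_v=0$. Flatness then gives $O_v=O_{v^+}$. So $B_v^+=O_{v^+}$, and deleting $v$ changes no other cone.

Next let $v$ and $v^+$ both be contracted, each with two special points. They have the same open face $O$, and their slopes are $\pm m$, where $m=m_v$ lies in the span of $O$. The cone $B_v$ is either $O$ or of the form $O\cap(B+\RR_{>0}m)$. Since $O$ is open in its span, in both cases
\[
B_{v^+}=O\cap(B_v+\RR_{>0}m)=B_v .
\]
So we may merge the two vertices without changing the collection of cones $B_v$.

After these operations, the unstable vertices are bivalent and no two are adjacent. The number of vertices is then bounded, and the lemma follows.
\end{proof}

Each $B_v^+$ is defined by finitely many rational linear equations and inequalities. Choose a finite set $\mathcal H$ of linear forms whose signs determine membership in all of these cones. For each $\bk_i$ that is not a multiple of $\rho$, add a form that vanishes on $\bk_i$ but not on $\rho$. Put
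\[
\Omega=\{x\in\RR^r:\ \alpha(x)\alpha(\rho)>0\text{ for all }\alpha\in\mathcal H\text{ with }\alpha(\rho)\neq0\}.
\]
Assume from now on that $S\subset\Omega\cup\{0\}$. For $x\in S$, every form in $\mathcal H$ has constant sign on $x+\RR_{>0}\rho$. We will use only the following two consequences.
\begin{enumerate}
\item[(S1)] For $x\in S$, if the half-line $x+\RR_{>0}\rho$ meets a cone $B_v^+$, then it is contained in that cone.
\item[(S2)] Each $\bk_i$ is a multiple of $\rho$ or lies outside $S$.
\end{enumerate}

\subsection{The lifting}
We need a known criterion for the existence of a logarithmic structure; compare \cite{FT}. It concerns only the induced map to $\cA^r$, and it holds for any nonnegative contact vectors.

\begin{lemma}\label{lem:criterion}
A map $C\to\cA^r$ given by flat sections $z_j$ underlies a logarithmic map with the prescribed contact vectors if and only if both of the following hold.
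\begin{enumerate}
\item There is a realization.
\item There are local coordinates on the branches of the nodes, and rational sections $\zeta_{v,j}$ on $C_v$ with divisor $\sum_xm_j(v,x)x$, such that $\zeta_{v,j}=z_j$ for $j\notin I_v$ and the two leading coefficients agree at every node.
\end{enumerate}
\end{lemma}
\begin{proof}
A logarithmic map over a point pulls back to one over the standard logarithmic point, whose generator we call $t$. A logarithmic curve over that point is given by positive integers $\ell_v$ and coordinates $x,y$ on the branches at each node $x_v$, with the relation $xy=t^{\ell_v}$ in the logarithmic structure. A logarithmic map to $\cA^r$ is then a section $h$ of $\overline M_C^{\,r}$, that is, an integral realization with these lengths.

The $j$-th line bundle of this map is $\OO(h_j)$. Away from the special points of $C_v$ it has the frame dual to $t^{h_j(v)}$. Its canonical section is this frame if $h_j(v)=0$, and is zero otherwise. Near $x_v$ it has the frame dual to
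\[
t^{h_j(v)}x^{m}=t^{h_j(v^+)}y^{-m},\qquad m=(m_v)_j .
\]
So the frames on the two components have orders $m$ and $-m$ and the same leading coefficient. At a marking the order is the contact order. This proves necessity.

Conversely, a realization can be chosen rational and then scaled to be integral. Use it, with the coordinates from (2), to define a logarithmic map. Sending the above frames to the $\zeta_{v,j}$ identifies its line bundles and sections with the given ones.
\end{proof}

\begin{proposition}\label{prop:lifting}
We have $\pi(\sZ)\subset\sG$.
\end{proposition}
\begin{proof}
Take a point of $\sZ$, pulled back to the standard logarithmic point. The sections $z_j'$ come from a logarithmic map. Write $m'$ for its slopes and $(h',\ell)$ for its realization. Since $s$ is flat, \eqref{eq:coordinates} shows that the projection $C\to T$ is flat, with slopes
\[
m=m'+c\rho .
\]
We verify the two conditions of Lemma~\ref{lem:criterion} for this projection. By the last paragraph of Section~\ref{sec:blowup}, that proves the proposition.

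Suppose that $s$ vanishes at some point of $C_v$. The image of that point in $X_\Sigma$ lies on $D$ and on every $D_\tau$ containing the image of $C_v$. The corresponding rays span a cone of $\Sigma$. Therefore
\begin{equation}\label{eq:star}
s\text{ has a zero on }C_v\quad\Longrightarrow\quad h'(v)\in S .
\end{equation}

Let $Z$ be the set of vertices on which $s$ is identically zero, and put $c_v=c(v,x_v)$. Flatness gives
\begin{equation}\label{eq:signs}
\begin{cases}
c_v=0&\text{if }v\notin Z,\ v^+\notin Z,\\
c_v>0&\text{if }v\notin Z,\ v^+\in Z,\\
c_v<0&\text{if }v\in Z,\ v^+\notin Z.
\end{cases}
\end{equation}

\emph{Step 1: a realization.} Put $H_v=h'(v)+\RR_{>0}\rho$ for $v\in Z$, and $H_v=\{h'(v)\}$ otherwise. Then $H_v\subset O_v$ by \eqref{eq:coordinates}. We claim that
\begin{equation}\label{eq:induction}
H_v\subset B_v\quad\text{for all }v,\qquad H_{v^+}\subset B_v^+\quad\text{for }v\neq v_0 .
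\end{equation}
The second inclusion for the children of $v$ implies the first for $v$. By induction from the leaves, it is enough to deduce the second inclusion for $v$ from the first. We use the identity
\[
\bigl(h'(v)+\lambda\rho\bigr)+\ell_vm_v=h'(v^+)+(\lambda+\ell_vc_v)\rho .
\]

If $v^+\notin Z$, take $\lambda=-\ell_vc_v$. By \eqref{eq:signs}, the point $h'(v)+\lambda\rho$ lies in $H_v$. Hence $h'(v^+)\in B_v^+$.

If $v^+\in Z$, take $\lambda=0$ when $v\notin Z$ and $\lambda\gg0$ when $v\in Z$. Then $\lambda+\ell_vc_v>0$, so $H_{v^+}$ meets $B_v^+$. By \eqref{eq:star} and (S1), it is contained in $B_v^+$.

This proves \eqref{eq:induction}. In particular $B_{v_0}\ne\varnothing$.

\emph{Step 2: the leading coefficients.} Lemma~\ref{lem:criterion} gives coordinates and matching rational sections $\zeta'_{v,j}$ for the $z_j'$. Choose $\vartheta_v$ as in Lemma~\ref{lem:connection}, with $\vartheta_v=s$ for $v\notin Z$. Put $\zeta_{v,j}=\vartheta_v^{\rho_j}\zeta'_{v,j}$. These sections have the required divisors, and they equal $z_j$ for $j\notin I_v$. At $x_v$ their leading coefficients differ by a factor $(\gamma_v^{\rho_j})_j$ with $\gamma_v\in\mathbb C^*$. Moreover $\gamma_v=1$ unless $s(x_v)=0$.

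Suppose that $s(x_v)=0$. If $v^+\in Z$, then \eqref{eq:induction} shows that $B_v^+$ contains a rational half-line parallel to $\rho$. If $v\in Z$, then $B_v$ contains one, and hence so does $B_v^+$. So there are two rational realizations of the subtree at $v$, together with the edge $x_v$, whose endpoints differ by a positive multiple of $\rho$.

Subtract them and clear denominators. For each vertex $v'$ of the subtree we obtain $\dot h(v')\in\mathbb Z^{I_{v'}}$ and $\dot\ell_{v'}\in\mathbb Z$, with
\[
\dot h(v')+\dot\ell_{v'}m_{v'}=\dot h(v'^+)\quad(v'\neq v),\qquad
\dot h(v)+\dot\ell_vm_v=b\rho\quad(b>0).
\]
Given $\gamma\in\mathbb C^*$, multiply $\zeta_{v',j}$ by $\gamma^{\dot h_j(v')}$, and multiply the coordinate on $C_{v'}$ at $x_{v'}$ by $\gamma^{-\dot\ell_{v'}}$. This does not change $\zeta_{v',j}$ for $j\notin I_{v'}$. It multiplies the ratio of leading coefficients at $x_v$ by $(\gamma^{b\rho_j})_j$, and preserves the ratio at every other node. A suitable $\gamma$ removes the discrepancy at $x_v$. Doing this for one node at a time gives condition (2).
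\end{proof}

\section{The contribution of a smooth curve and the conclusion}\label{sec:multiplicity}

By Propositions~\ref{prop:cosection} and~\ref{prop:lifting}, $L_0$ is the pushforward of a cycle on $\sG$ of dimension $\dim\sG$. That cycle is determined by its restriction to $\sG^\circ$, which we now compute. Let $I$ be the set of $i\geq1$ such that $\bk_i=k_i\rho$ with $k_i>0$.

\begin{lemma}\label{lem:fiber}
Over a point $C_0\to T$ of $\sG^\circ$ there is exactly one point of $\sZ$. It is obtained by lifting $C_0$ to $X_0$ and attaching a rational curve $C_i$ at the $i$-th marking for each $i\in I$. The curve $C_i$ covers a fiber of $F\to D$ with degree $k_i$, and is totally ramified at the node and at $p_i$. Consequently $\sZ_{\mathrm{red}}\to\sG$ has degree $1/\prod_{i\in I}k_i$ over $\sG^\circ$.
\end{lemma}
\begin{proof}
The domain of a point of $\sZ$ over $C_0$ consists of $C_0$ and some trees contracted in $T$. Each tree contains at most one marking. On $C_0$ we have $h'=0$ and $s\not\equiv0$. Since $sq=0$, this component maps to $X_0$. A tree over an interior point of $T$ would be contracted in $V$, contrary to stability. So each tree contains a marking $p_i$ with $\bk_i\neq0$. Its slope $m$ is $\bk_i$ along the path from $C_0$ to $p_i$, and zero on the other edges. By (S2) there are two cases.

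Suppose that $\bk_i\notin S$. Then the attaching point does not map to $D$, so $s$ is nonzero there. The first edge thus has $m'=\bk_i$, and the first vertex has $h'\in\RR_{>0}\bk_i$. By \eqref{eq:star}, $s$ has no zero on that component. Continuing along the tree, we find that $s$ has no zero on it, that $m'=m$, and that $h'\in\RR_{>0}\bk_i$ at every vertex. The tropical tree is thus balanced inside one cone of $\Sigma$. Hence all $D_\tau$ have degree zero on all its components. Some combination of the $D_\tau$ is ample for $X_\Sigma\to X$, so the tree is contracted in $X_\Sigma$. It misses $F$, so it is contracted in $V$, which is impossible.

Suppose that $\bk_i$ is a multiple of $\rho$. Then all slopes $m'$ on the tree are multiples of $\rho$, so the tree misses $D_\tau$ for $\tau\neq\rho$. The open stratum of $D$ is affine over $T$. Hence the tree maps to one fiber of $F\to D$, on which $[y':q]$ are homogeneous coordinates. Both $y'$ and $q$ are flat. On a nonconstant component, the points over $0$ and $\infty$ are therefore special. So every component has at least two special points, and the tree is a chain. By stability, each component is a cover totally ramified over $0$ and $\infty$.

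Two such covers cannot meet, since $y'$ or $q$ would then have positive order on both branches. So the chain has a single component. Its node lies on $X_0$ and its marking lies on $E$. This is impossible for the interior marking $p_0$. For $i\in I$ such a component must be present, because $X_0\cap E=\varnothing$, and its degree is $k_i$.

The resulting map does lie in $\sZ$. None of its components or nodes maps into $\partial V$, so its basic logarithmic structure is unique. Its automorphism group is an extension of that of $C_0\to T$ by $\prod_{i\in I}\mu_{k_i}$.
\end{proof}

\begin{lemma}\label{lem:multiplicity}
Over $\sG^\circ$ we have $[\sM_F]^\vir_{\mathrm{loc}}=(-1)^{k_0-1}\bigl(\prod_{i\in I}k_i\bigr)[\sZ_{\mathrm{red}}]$.
\end{lemma}
\begin{proof}
Near a point as in Lemma~\ref{lem:fiber}, the map to $\cA_\Sigma$ is determined by the pointed curve. So $\fB$ is smooth over the stack of prestable curves there. The localized class commutes with smooth pullback, so we may compute on a smooth chart of $\fB$.

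Choose a chart on which the curve is obtained from $\PP^1$, with coordinate $x$ and $p_0=\infty$, by the equations
\[
x-x_i=t_iv_i\qquad(i\in I).
\]
Here the $t_i$ are part of a coordinate system on the chart, $v_i$ is a coordinate on $C_i$, and $p_i=\{v_i=0\}$. Locally on the base, a line bundle is determined by its multidegree. So we may take $\cL$ to be the pullback of $\OO_{\PP^1}(k_0\infty+\sum k_ix_i)$, twisted by $-\sum k_ip_i$. Its sections are then rational functions, and $t_i^{-k_i}$ is a frame near $p_i$. By uniqueness, $\nabla$ is the usual derivative where all $t_i\neq0$, and hence everywhere.

Resolve $\cL(-p_0)$ by allowing poles of order $k_i$ at $p_i$. Then $J^0$ consists of the functions
\[
s=\sum_{j=0}^{k_0-1}a_jx^j+\sum_{i\in I}\sum_{j=1}^{k_i}a_{ij}(x-x_i)^{-j},
\]
and $J^1$ is the space of polar parts. In the frame $t_i^{-k_i}$, the polar part of $s$ at $p_i$ is $\sum_ja_{ij}t_i^{k_i-j}v_i^{-j}$.

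Resolve $\cL\otimes\omega$ by allowing poles of order $k_i+1$ at $p_i$. Then $G^0$ has the basis
\[
x^{j-1}dx\quad(1\leq j<k_0),\qquad (x-x_i)^{-j-1}dx\quad(i\in I,\ 0\leq j\leq k_i).
\]
The first forms have no polar part. The others have polar part $t_i^{k_i-j}v_i^{-j-1}dv_i$. Let $b_{ij}$ be the coordinate of $q\in G^{1\vee}$ obtained by pairing with $v_i^{-j-1}dv_i$.

The following table lists the components of the section that cuts out $\sM_F$, with the matching components of the cosection \eqref{eq:chart}.
\[
\begin{array}{c|c|l}
\text{section}&\text{cosection}&\text{range}\\ \hline
b_{i0}\,t_i^{k_i}&0&i\in I\\
a_{ij}\,t_i^{k_i-j}&j\,b_{ij}&i\in I,\ 1\leq j\leq k_i\\
b_{ij}\,t_i^{k_i-j}&-j\,a_{ij}&i\in I,\ 1\leq j\leq k_i\\
0&j\,a_j&1\leq j<k_0
\end{array}
\]
Near our point each $b_{i0}$ is invertible, since up to sign it is the value $q(p_i)$.

Multiply the section in the second and third rows by a parameter $\varepsilon$. The cosection still kills the section. Their common zero set is
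\[
\{t_i=0,\ \ a_j=a_{ij}=b_{ij}=0\text{ for }j\geq1\},
\]
which is smooth of the virtual dimension and independent of $\varepsilon$. By deformation invariance of the localized class \cite[Section 5]{KL}, we may set $\varepsilon=0$.

The first row now cuts out a complete intersection of multiplicity $\prod k_i$. The remaining rows form a trivial obstruction bundle, whose cosection consists of $k_0-1+2\sum k_i$ independent coordinates. A cosection given by $d$ independent coordinates contributes $(-1)^d$ times its zero locus \cite[example in Section 2]{KL}. This gives the sign $(-1)^{k_0-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the target $T$, Lemmas~\ref{lem:fiber} and~\ref{lem:multiplicity} give
\[
\pi_*[\sM_F]^\vir_{\mathrm{loc}}=(-1)^{k_0-1}[\sG].
\]
Together with \eqref{eq:RG}, this is \eqref{eq:refined} for $T$. Lemma~\ref{lem:convex} gives \eqref{eq:refined} for $X$, and Lemma~\ref{lem:PV} gives \eqref{eq:main}.
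\end{proof}

\section{The degeneration formula in higher genus}\label{sec:genus}

We return to a smooth projective pair $(X,D)$ and the notation of Section~\ref{subsec:higher}. We use maps to expanded targets, which give the same pushed forward classes as logarithmic maps \cite{AMW}. We use three standard tools, in their equivariant forms. They are the degeneration formula \cite{Li}, relative virtual localization \cite{GV}, and the product rule \cite{AF}. The last says that the virtual class for disconnected domains pushes forward to the product of the virtual classes of the components.

\subsection{The projective bundle over $D$}
Let $Y=\PP_D(N^{-1}\oplus\OO)$, with sections $D_0$ and $D_\infty$ of normal bundles $N^{-1}$ and $N$. Let $\mathbb C^*$ scale the fibers so that the normal bundle of $D_\infty$ has class $U=u+c_1(N)$.

For a type $\theta$ of defect zero, let $\sT_\theta$ be the stack of relative maps to $(Y,D_0+D_\infty)$. Positive weights give contacts with $D_0$, and negative weights give contacts with $D_\infty$. The only unstable types that occur are the \emph{cylinders}, which have $h=0$, $\delta=0$ and two legs of weights $\pm a$, $a>0$. The class of a cylinder pushes forward to $[D]/a$.

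Let $\theta$ be stable, with projection $\epsilon:\sT_\theta\to\Mbar_\theta$. Let $x$ be a leg with $a_x\neq0$, and let $C_{v(x)}$ be the component of the domain that carries $x$ after projection and stabilization. On a fixed locus, this component lies in the expansion along $D_0$ or in the expansion along $D_\infty$. Call the fixed locus \emph{$x$-free} if it lies at the end opposite to the divisor that $x$ meets. Equivalently, $x$ lies on a fiber cover in the unexpanded level, or on a trivial cylinder attached to one. Let $\mathsf b_{\theta,x}$ be the pushforward of the total contribution of the $x$-free loci.

\begin{lemma}\label{lem:tube}
For stable $\theta$ we have, equivariantly,
\[
\epsilon_*[\sT_\theta]^\vir=0,\qquad
|a_x|\,\mathsf b_{\theta,x}=\frac{a_x}{U_x-a_x\psi_x}\cap\DR_\theta .
\]
For a disconnected domain with one chosen leg on each component, the loci that are free for all chosen legs contribute the product of the classes $\mathsf b$. Here $\mathsf b=[D]/|a_x|$ for a cylinder.
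\end{lemma}
\begin{proof}
Degenerate $Y$ to two copies of itself. Measure degrees by an ample class on $D$. The integer $3\deg\delta+2h-2+|J|$ is additive over the vertices of a graph, positive on stable types, and zero on cylinders. By induction on it, every term with at least two stable vertices vanishes. Two terms remain, one for each side, and both equal $\epsilon_*[\sT_\theta]^\vir$. So this class equals twice itself, and is zero.

Let $\varphi$ be the piecewise linear function on the logarithmic domain defined by $D_\infty-D_0$. Let $\fd_\infty$ and $\fd_0$ be the equivariant divisor classes on $\sT_\theta$ associated with $\max(\varphi(v(x)),0)$ and $\max(-\varphi(v(x)),0)$. Thus $\fd_0$ is the sum of the smoothing divisors of those nodes of the target, on the side of $D_0$, which separate $C_{v(x)}$ from the unexpanded level.

Splitting the target at these nodes writes $\fd_0\cap[\sT_\theta]^\vir$ as a sum of rubber classes containing $v(x)$, glued to classes of maps to $Y$; see \cite{Li} and the rubber calculus of \cite{MP}. By the first assertion and the product rule, only the term in which the maps to $Y$ are cylinders survives pushforward. The same applies to $\fd_\infty$, so
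\begin{equation}\label{eq:dDR}
\epsilon_*(\fd_0\cap[\sT_\theta]^\vir)=\epsilon_*(\fd_\infty\cap[\sT_\theta]^\vir)=\DR_\theta .
\end{equation}

The line bundle $\OO(\varphi)$ has class $U$, and $\varphi$ has slope $-a_x$ along the leg $x$. Let $d$ be the divisor class of the total length of the contracted chain from $v(x)$ to $x$. The value of $\varphi$ at the end of this chain has class $\fd_\infty-\fd_0-a_xd$. The cotangent class at $x$ before stabilization is $\psi_x+d$. Restricting $\OO(\varphi)$ to the marking therefore gives
\[
U_x=(\fd_\infty-\fd_0-a_xd)+a_x(\psi_x+d),
\]
that is, $\fd_\infty-\fd_0=U_x-a_x\psi_x$.

Suppose that $a_x>0$. On an $x$-free locus $\fd_0=0$, so $\fd_\infty=U_x-a_x\psi_x$. On the other fixed loci $\fd_\infty=0$. Localizing \eqref{eq:dDR} gives $(U_x-a_x\psi_x)\mathsf b_{\theta,x}=\DR_\theta$. For $a_x<0$, use $\fd_0$ instead, which changes the sign.

For disconnected domains, the classes $\fd$ are pulled back from the individual components. Localize their product and apply the product rule.
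\end{proof}

\subsection{The vertices over $W$}
Let $W=\Bl_{D_\infty\times\{0\}}(Y\times\AA^1)$, with exceptional divisor $F_W$. Its boundary consists of $F_0=D_0\times\AA^1$ and the strict transform $E_W$ of $D_\infty\times\AA^1$. Let a second $\mathbb C^*$ act on $\AA^1$ with tangent weight $t$.

A type $\theta$ of any defect defines a stack of relative maps to $W$. Positive weights give contacts with $F_0$ and negative weights give contacts with $E_W$. The degree on $F_W$ is then $|\theta|$. Cap the virtual class with $\ev_0^*[F_W]$ if $p_0$ is a leg. Let $\mathsf w_\theta$ be the equivariant pushforward of the result to $\Mbar_\theta$, or to $D$ if $\theta$ is unstable. The stack is proper over $\AA^1$, so $t\mathsf w_\theta$ is a polynomial in $t$ and $u$.

\begin{proposition}\label{prop:W}
If $\theta$ is a cylinder, then $\mathsf w_\theta=[D]/(at)+O(t^0)$. Otherwise $\mathsf w_\theta$ has no pole at $t=0$. If $p_0$ is a leg and $|\theta|=k_0$, then
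\[
\mathsf w_\theta|_{t=u=0}=
\begin{cases}
(-1)^{k_0-1}[D]/k_0&\text{if $\theta$ is unstable},\\
(-1)^{k_0-1+h}\,\Xi_\theta&\text{if $\theta$ is stable}.
\end{cases}
\]
Moreover $\Xi_\theta=0$ when $h=0$.
\end{proposition}
\begin{proof}
We localize for both actions and expand each term at $t=0$.

\emph{The factors.} The fixed locus of $W$ consists of three copies of $D$. One lies in $F_0$, one lies in $E_W$, and the \emph{middle} one has normal weights $U$ and $t-U$. The middle copy is joined to each of the others by a family of lines with vertical normal bundle $\OO(-1)$. A cover of degree $a$ of a line towards $F_0$ has the edge factor
\[
\frac1a\cdot\frac{\prod_{j=1}^{a-1}(t-jU/a)}{\prod_{j=1}^{a}(jU/a)} .
\]
We give this edge the weight $a$. For a line towards $E_W$, replace $U$ by $t-U$ in this factor, and let the weight be minus the degree. In both cases, at $t=0$, an edge of weight $a$ has factor $(-1)^{a-1}/(aU)$ and has tangent weight $U/a$ at the middle.

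Two edges of weights $a>0$ and $-a$ may meet at a node over the middle. We call such a pair a \emph{tube}. Its node contributes $U(t-U)\,a/t$. So a tube contributes $1/(at)+O(t^0)$, whose leading coefficient is the factor of a fiber cover in $Y$.

We call any other vertex over the middle, taken together with its edges, \emph{pinned}. Its factor has no pole at $t=0$.

The rubber at either end is the rubber of $Y$ times $\AA^1$. Compared with $Y$, a connected component of genus $g'$ in the rubber has the additional factor
\begin{equation}\label{eq:hodge}
\frac{e_t(\mathbb E^\vee)}{t}=\frac{(-1)^{g'}\lambda_{g'}}{t}+O(t^0),
\end{equation}
and each node joining the rubber to an edge has the additional factor $t$. At $t=0$, the factors for smoothing the target agree with those for $Y$.

\emph{The order in $t$.} Form the graph whose vertices are the rubber components, the tubes and the pinned vertices, and whose edges are the nodes between them. Each graph edge gives a factor $t$, and each unpinned vertex gives a factor $t^{-1}$. If there are $e$ pinned vertices and the first Betti number is $b_1$, the contribution has order at least
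\begin{equation}\label{eq:order}
b_1+e-1 .
\end{equation}
The class $[F_W]$ restricts to $0$, $U$ and $t$ on the copies of $D$ in $F_0$, the middle and $E_W$. A vertex over the middle that carries $p_0$ is pinned. Hence there is no pole if $p_0$ is a leg.

If $p_0$ is not a leg, a pole can come only from trees with $e=0$. Rubber components and tubes have defect zero, so this requires $|\theta|=0$. Recall that $\lambda_h$ vanishes on graphs with loops and splits over the vertices of a tree. The residue is therefore $(-1)^h\lambda_h$ times the localization formula for $\sT_\theta$. By Lemma~\ref{lem:tube}, it vanishes unless $\theta$ is a cylinder. This proves the first two assertions.

\emph{The value at $t=0$.} Suppose that $p_0$ is a leg and $|\theta|=k_0$. Then $e\geq1$. By \eqref{eq:order}, only trees with exactly one pinned vertex contribute at $t=0$, and that vertex must carry $p_0$. Its type $\theta_0=(h_0,\delta_0,J_0,a)$ has defect $k_0$.

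If $\theta_0$ is unstable, the vertex is the point $p_0$ at the end of one edge of weight $k_0$. It contributes $(-1)^{k_0-1}/k_0$. If $\theta_0$ is stable, it contributes
\[
\frac{U_{p_0}}{e_u(R\varpi_*f^*N)\,e_{-u}(R\varpi_*f^*N^{-1})}
\prod_{a_x\neq0}\left(\frac{-U_x^2}{U_x/a_x-\psi_x}\cdot\frac{(-1)^{a_x-1}}{a_xU_x}\right)
\cap[\Mbar_{\theta_0}]^\vir .
\]
By Serre duality, the inverse Euler classes combine to
\[
(-1)^{N\cdot\delta_0+h_0-1}\,e_u\bigl(R\varpi_*(f^*N\otimes\omega_\varpi)-R\varpi_*f^*N\bigr).
\]
Since $c_1(\omega_\varpi)$ vanishes on the locus of nodes, Grothendieck--Riemann--Roch shows that this difference has Chern character $\varpi_*\bigl(c_1(\omega_\varpi)e^{c_1(f^*N)}\bigr)$. Its Euler class is thus $u^{2h_0-2}$ times the exponential in \eqref{eq:Phi}. Using $N\cdot\delta_0+\sum a_x=k_0$, we find that the pinned vertex contributes $(-1)^{k_0-1+h_0}\Phi_{\theta_0}$.

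Now remove the pinned vertex. Replace each of its edges $e$, of weight $a_e$, by a fiber cover in $Y$ ending at a new leg $e'$ of weight $-a_e$. Replace each tube by a fiber cover as well. We obtain exactly the fixed loci of disconnected maps to $Y$ whose graphs are forests and which are free for all the legs $e'$. In the localization formula for $Y$, the new covers carry factors $1/|a_e|$, which we cancel. By \eqref{eq:hodge} and Lemma~\ref{lem:tube}, the sum over these loci is the product of the classes
\[
(-1)^{g_e}\lambda_{g_e}\,|a_e|\,\mathsf b_{\theta_e,e'}
=(-1)^{g_e}\frac{-a_e\lambda_{g_e}}{U_{e'}+a_e\psi_{e'}}\cap\DR_{\theta_e}
\]
over the stable components. A cylinder component contributes $1$, and turns an edge of the pinned vertex into a leg of $\theta$.

The total is a polynomial in $u$, so its value at $u=0$ is the sum of the coefficients of $u^0$. If $\theta$ is unstable, the only term is the unstable pinned vertex. If $\theta$ is stable, the term with $\theta_0$ unstable is $O(u^{-1})$, and the other terms give $(-1)^{k_0-1+h}\Xi_\theta$. For $h=0$, all of them are $O(u^{-1})$.
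\end{proof}

\subsection{The contributing graphs}
\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Degenerate $X$ to the normal cone of $D$, and carry out the construction of $V$ over the whole family, as in \cite[Section 3]{WY2}. The central fiber is
\[
(X\times\AA^1)\cup_{F_0}W .
\]
The divisors $E$ and $F$ specialize to $E_W$ and $F_W$. Throughout the family, $F$ projects into $D$. So we can take the refined intersection of the degeneration formula with $F$ at $p_0$ and push it forward to $\sC_0$. We do this equivariantly for the action with weight $t$, and then set $t=0$.

A vertex over $X\times\AA^1$ contributes the relative class of $(X,D)$ times the factor \eqref{eq:hodge}. An edge of order $a$ contributes $at$ times the diagonal of $D$. A vertex over $W$ contributes $\mathsf w_\theta|_{u=0}$.

By Proposition~\ref{prop:W}, the bound \eqref{eq:order} applies again, where $e$ now counts the vertices over $W$ that are not cylinders. The vertex carrying $p_0$ is one of them. So a contributing graph is a tree in which all other vertices over $W$ are cylinders. Each cylinder is a leaf carrying some $p_i$, and its factor cancels that of its edge. Deleting the cylinders leaves a star graph whose center carries $p_0$ and has defect $k_0$.

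If the center is unstable, it has a single edge, of order $k_0$, and no marking other than $p_0$. This graph contributes $(-1)^{k_0-1+g}\lambda_g\cap R_g$. A stable center of genus zero contributes nothing. A center of positive genus contributes $(-1)^{k_0-1+g}$ times the corresponding term of \eqref{eq:genus}. Multiplying by $(-1)^{k_0-1+g}$ proves the theorem.
\end{proof}

\section{Removing all contacts, and two examples}\label{sec:end}

\subsection{Removing all contacts}
Exchanging tangency conditions for classes on a blowup along the boundary goes back to \cite{GPS}. For a smooth pair, the varieties below compactify the total spaces of Li's expansions.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Apply \eqref{eq:refined} at $p_0$. Then apply it to the projective snc pair $V$ at $p_1$, and continue. Only finitely many curve classes occur at each stage, so one subdivision serves for all of them. Smooth subdivisions preserve the divisibilities $k_i$. Let $F_i$ be the pullback to the last variety $X'$ of the exceptional divisor created for $p_i$. Refined intersection commutes with proper pushforward, and the formula follows.

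Let $r=1$ and let $D$ be nef. No subdivision is needed. The boundary $E'$ of $X'$ is $D\times(\PP^1)^\nu$, with normal bundle $N\boxtimes\OO(-1,\ldots,-1)$. A stable map in one of our classes is constant over $(\PP^1)^\nu$. Each of its components therefore has nonnegative degree on $E'$. The total degree is zero, so the connected curve either misses $E'$ or lies in it.

The last exceptional divisor has positive degree on the curve, but its restriction to $E'$ is pulled back from $\PP^1$. Hence the curve misses $E'$. The logarithmic and ordinary moduli stacks, with their obstruction theories, are thus the same.
\end{proof}

\subsection{The subdivision is necessary}
Take conics in $\PP^2$ relative to two lines, with $\bk_0=(2,0)$ and $\bk_1=(0,2)$. Use the trivial subdivision. As in the preceding proof, the maps to $V$ miss $E$, so they lie in the total space of $\OO(-D_1)$. The right side of \eqref{eq:main} is then
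\[
-\ev_0^*[D_1]\cdot e\bigl(R^1\varpi_*f^*\OO(-D_1)\bigr)\cap\pi_*[\sM_{(\PP^2,D_2)}]^\vir .
\]
By the case $r=1$, its image in $\Mbar_{0,2}(\PP^2,2)$ is the product of the logarithmic classes of $(\PP^2,D_1)$ and $(\PP^2,D_2)$. This product differs from the logarithmic class of $(\PP^2,D_1+D_2)$ by \cite[Theorem X]{NR}. So \eqref{eq:main} fails for this subdivision.

\subsection{The correction terms are necessary}
Take $X=\PP^1$, $D$ a point, $g=1$, $n=0$ and $k_0=1$. The sum in \eqref{eq:genus} has one graph, with a center of genus one and a single edge $e$. By \eqref{eq:Xi1}, its center contributes $\psi_e\cap[\Mbar_{1,2}]$. Since $\lambda_1^2=0$, we get
\[
\int\lambda_1\cap L_1=-\int_{\Mbar_{1,2}}\lambda_1\psi_e=-\frac1{24}.
\]
Thus $L_1$ is not a multiple of $\lambda_1\cap R_1$, even for the simplest smooth pair.

\begin{remark}
Theorem~\ref{thm:main} covers all snc pairs in genus zero, and Theorem~\ref{thm:genus} covers all smooth pairs in every genus. We do not determine the correction terms when the genus is positive and the boundary is singular.
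\end{remark}

\end{document}
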